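\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Isolated singularities for divergence-form elliptic equations with general
absorption: Classification and a removability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-negative solutions of
$$ {\rm div}\,(\A(|x|)\,|\nabla u|^{p-2}\nabla u)=b(x)\,h(u)\quad\text{in } B_1\setminus\{0\},$$
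where the weights $\A$ and $b$ are regularly varying at $0$. If $h(t)/t^{q_0}$ is
non-decreasing for some $q_0>p-1$, we classify the singularities and show that all
solutions with a strong singularity are asymptotically equivalent. If $h$ is regularly
varying, one formula gives their profile in both the subcritical and the critical case.
This removes the extra hypotheses from a theorem of Chang and C\^irstea. For an
\emph{arbitrary} continuous non-decreasing $h$, we prove that all singularities are
removable if and only if a series, generated by an explicit recursion from the numbers
$h(2^k)$, converges for every starting value. For the Laplacian, this answers a question
raised by V\'azquez and V\'eron in 1985. We also show that the two classical necessary
conditions are not jointly sufficient, even for convex $h$, and that no finite
combination of integral tests characterises removability.
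\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{s1}

The theory of isolated singularities for quasilinear elliptic equations goes back to
Serrin \cite{Se}. When an absorption term grows faster than the operator, two further
phenomena appear: a solution may be more singular than the fundamental solution, or there
may be no singular solutions at all. We examine both for the equation
\begin{equation}\label{eq}
\LL u:={\rm div}\,(\A(|x|)\,|\nabla u|^{p-2}\nabla u)=b(x)\,h(u)
\quad\text{in } B^*:=B_1\setminus\{0\},
\end{equation}
where $B_r$ is the ball of radius $r$ about $0$ in $\RR^N$, $N\ge2$. For $\A=b=1$,
$h(t)=t^q$ and $1<p<N$, the picture depends on $q_*=N(p-1)/(N-p)$.
\begin{enumerate}
\item[(a)] If $p-1<q<q_*$, a singularity is removable, or weak ($u$ behaves like a
multiple of the fundamental solution), or strong ($|x|^{p/(q-p+1)}u$ tends to an explicit
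constant); see Friedman--V\'eron \cite{FV}.
\item[(b)] If $q\ge q_*$, all singularities are removable; see Brezis--V\'eron \cite{BV}
and V\'azquez--V\'eron \cite{VV80}.
\end{enumerate}
Following \cite{CD,BCCT,Ci}, Chang and C\^irstea \cite{CC} extended this picture to
regularly varying $\A(r)=r^\vartheta L_\A(r)$, $b(x)\sim|x|^\sigma L_b(|x|)$ and
$h(t)\sim t^qL_h(t)$. Singular solutions may then exist for the critical exponent as well.
In that case, \cite{CC} gives the profile and the uniqueness of the strongly singular
solutions only under the extra hypothesis that
\begin{equation}\label{extra}
t\mapsto L_h(e^t)\quad\text{or}\quad t\mapsto L_\A(e^{-t})^{-\frac q{p-1}}L_b(e^{-t})
\quad\text{is regularly varying at }\infty.
\end{equation}

Without regular variation, even the removability problem is unresolved. V\'azquez and
V\'eron \cite{VV85} asked for the weakest condition on a continuous non-decreasing $h$
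under which every isolated singularity of a non-negative solution of $\Delta u=h(u)$,
$N\geq3$, is removable. The question is recorded as open in \cite[\S1]{CC}. Two
conditions are known to be necessary:
\begin{equation}\label{two}
\int^\infty t^{-\frac{2(N-1)}{N-2}}h(t)\,dt=\infty
\qquad\text{and}\qquad \int^\infty\frac{dt}{\sqrt{t\,h(t)}}<\infty .
\end{equation}
The first excludes weak singularities \cite{VV85}. The second is the Keller--Osserman
condition \cite{Ke,Os}; for its necessity, see \cite[Remark~2.2]{VV85} and the recent paper
of Kon'kov and Shishkov \cite{KS26}. Sufficient conditions are given in
\cite{VV85,Ko,KS20}, and C\^irstea \cite{Ci} solved the problem for regularly varying $h$ of
index greater than $1$. To our knowledge, no necessary and sufficient condition was
available for general $h$.

In this paper we remove \eqref{extra}, extend the classification beyond regularly varying
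$h$, and answer the question of V\'azquez and V\'eron for \eqref{eq}. The weights are those
of \cite{CC}, and we always assume the following.
\begin{enumerate}
\item[$(\mathbf A)$] $\A\in C^1(0,1]$ and $b\in C(\overline{B_1}\setminus\{0\})$ are
positive. As $r=|x|\to0$, we have $r\A'(r)/\A(r)\to\vartheta$ and
$b(x)\sim r^\sigma L_b(r)$, with $L_b$ slowly varying at $0$. Moreover, $p>1$ and
$\vartheta-\sigma<p<N+\vartheta$.
\item[$(\mathbf H)$] $h\in C[0,\infty)$ is non-negative, $h(0)=0$, and $h(t)\sim f(t)$ as
$t\to\infty$, where $f\in C[0,\infty)$ is non-decreasing, $f(0)=0$ and $f\not\equiv0$.
\end{enumerate}
If $h\not\equiv 0$ is non-decreasing, we may take $f=h$. For the classification we also need:
\begin{enumerate}
\item[$(\mathbf H_+)$] $f(t)/t^{q_0}$ is positive and non-decreasing on $(0,\infty)$ for
some $q_0>p-1$.
\end{enumerate}
If $h$ is regularly varying at $\infty$ with index $q>p-1$, as in \cite{CC}, then $f$ can be
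chosen to satisfy $(\mathbf H_+)$; see Appendix~\ref{app}.

\medskip
{\bf Fundamental solution.} We set
$$\Phi(r)=\int_r^1\big(|\partial B_1|\,t^{N-1}\A(t)\big)^{-\frac1{p-1}}dt,\qquad
m=\frac{N+\vartheta-p}{p-1},\qquad q_*=\frac{N+\sigma}m,\qquad \beta=q_*-p+1 .$$
Then $m>0$, $\beta=(p+\sigma-\vartheta)/m>0$, and $r|\Phi'(r)|/\Phi(r)\to m$ as $r\to0$. We
also write $\Phi$ for $x\mapsto\Phi(|x|)$, which satisfies $-\LL\Phi=\delta_0$. By
Appendix~\ref{app}, we can fix a positive $\omega\in C^1(0,\infty)$ such that
\begin{equation}\label{omega}
\omega(\Phi(r))\sim\frac{r^{p+\sigma}L_b(r)}{m^p\A(r)}\ \text{ as } r\to0,\qquad
-2\beta\le\frac{s\,\omega'(s)}{\omega(s)}\le-\frac\beta2,\qquad
\lim_{s\to\infty}\frac{s\,\omega'(s)}{\omega(s)}=-\beta .
\end{equation}
For power weights, one can take a constant multiple of $s^{-\beta}$.

\begin{definition}
A \emph{solution} is a non-negative $u\in C^1(B^*)$ satisfying \eqref{eq} in
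$\mathcal D'(B^*)$. Its singularity at $0$ is \emph{removable} if $u$ extends continuously
to $0$, the functions $\A|\nabla u|^{p-1}$ and $b\,h(u)$ are integrable near $0$, and
\eqref{eq} holds in $\mathcal D'(B_1)$. It is \emph{weak} if $u/\Phi\to\lambda\in(0,\infty)$
as $x\to0$, and \emph{strong} if $u/\Phi\to\infty$.
\end{definition}

\begin{theorem}[Classification of singularities]\label{T1}
Assume $(\mathbf A)$, $(\mathbf H)$ and $(\mathbf H_+)$.
\begin{enumerate}
\item[{\rm(a)}] If $b\,h(\Phi)\in L^1(B_{1/2})$, each solution $u$ satisfies exactly one
of the following.
\begin{enumerate}
\item[{\rm(i)}] The singularity is removable.
\item[{\rm(ii)}] The singularity is weak, and $-\LL u+b\,h(u)=\lambda^{p-1}\delta_0$ in
$\mathcal D'(B_1)$.
\item[{\rm(iii)}] The singularity is strong.
\end{enumerate}
Both {\rm(ii)} and {\rm(iii)} occur. Any two solutions $u,\tilde u$ of type {\rm(iii)}
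satisfy $u\sim\tilde u$ as $x\to0$.
\item[{\rm(b)}] If $b\,h(\Phi)\notin L^1(B_{1/2})$, every solution has a removable
singularity.
\item[{\rm(c)}] In case {\rm(a)}, let $h$ be regularly varying of index $q$, so that
$p-1<q\le q_*$. Then every solution of type {\rm(iii)} satisfies
$u(x)\sim\Lambda(|x|)\,\Phi(|x|)$, where $\Lambda=\Lambda(r)\ge1$ is, for small $r$, any
root of
\begin{equation}\label{profile}
\int_{B_r}b(x)\,h(\Lambda\Phi(|x|))\,dx=\kappa\,\Lambda^{p-1},\qquad
\kappa:=\frac{p-1}{q-p+1}\Big(\frac{q_*-p+1}{q-p+1}\Big)^{p-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Formula \eqref{profile} replaces the three formulas in \cite[Theorem~1.1(a)(iii)]{CC} and
does not require \eqref{extra}. In the setting of \cite{CC}, a positive solution with a
removable singularity also has $u(0)>0$, by \cite[Lemma~4.1]{CC}.
\end{remark}

We now drop $(\mathbf H_+)$. Given $s_0>0$, define
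\begin{equation}\label{rec}
\theta_k=\Big(1+\omega(s_k)\,\frac{f(2^k)}{2^{k(p-1)}}\Big)^{-1/p},\qquad
s_{k+1}=2^{\theta_k}s_k\qquad(k\ge0).
\end{equation}

\begin{theorem}[Removability criterion]\label{T2}
Assume $(\mathbf A)$ and $(\mathbf H)$. Every solution of \eqref{eq} has a removable
singularity if and only if
\begin{equation}\label{crit}
\sum_{k=0}^\infty\theta_k<\infty\quad\text{for every } s_0>0 .
\end{equation}
\end{theorem}

One might hope to replace \eqref{crit} by \eqref{two}, or by some other integral
conditions. Our last theorem shows that this cannot be done. Let $\mathcal H$ be the set of
$h\in C[0,\infty)$ with $h(0)=0$ and with $h(t)/t^{p-1}$ positive and non-decreasing on
$(0,\infty)$. We give it the topology of locally uniform convergence. An \emph{integral
test} is a condition $I(h)<\infty$, where $I:\mathcal H\to[0,\infty]$ is lower
semicontinuous. By Fatou's lemma, this covers every functional
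$I(h)=\int_1^\infty G\big(t,h(t),\int_0^th\big)\,dt$ with $G\geq 0$ lower semicontinuous,
and in particular the integrals in \eqref{two}.

\begin{theorem}[Failure of integral tests]\label{T3}\
\begin{enumerate}
\item[{\rm(a)}] Let $N\ge3$, $1<q<N/(N-2)$, $T_1=1$, $T_{j+1}=e^{T_j}$, and
$$h(t)=t^q+\sum_{j\ge1}T_j^{2/(N-2)}\,(t-T_j)_+ .$$
Then $h$ is convex and increasing, $t^q\le h(t)\le Ct^{N/(N-2)}$ for $t\ge1$, and both
conditions in \eqref{two} hold. Nevertheless, $\Delta u=h(u)$ has a continuum of positive
solutions in $B^*$ that vanish on $\partial B_1$ and have strong singularities. No two of
them are asymptotically equivalent at $0$.
\item[{\rm(b)}] Assume $(\mathbf A)$, and let $\mathcal R$ be the set of $h\in\mathcal H$
for which every solution of \eqref{eq} has a removable singularity. Then $\mathcal R$ is an
$F_{\sigma\delta}$ set but not a $G_{\delta\sigma}$ set. In particular, no finite Boolean
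combination of integral tests describes $\mathcal R$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a), Theorem~\ref{T1} fails if $(\mathbf H_+)$ is replaced by convexity and pointwise
power bounds. By (b), the quantifiers in \eqref{crit} (for every $s_0$, there is a bound
valid for all partial sums) are of the lowest possible Borel complexity. We do not consider
exponents outside the range in $(\mathbf A)$.
\end{remark}

Several of our tools are standard in this subject. The change of variable $s=\Phi(r)$ and
the trapping of a solution between radial ones are used in \cite{BCCT,Ci,CC}. The rescaling
argument for weak singularities and the spherical Harnack inequality follow \cite{FV,CD}.
The main new step is Lemma~\ref{LB}, which reduces the radial equation to a first-order
inequality for any monotone $f$. In addition, a direct comparison of two strong solutions
replaces the perturbation method of \cite{CC}.

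\medskip
{\bf Notation.} We write $g_1\sim g_2$ if $g_1/g_2\to1$, and $p'=p/(p-1)$. The letter $C$
denotes positive constants that may change from line to line.

\medskip
{\em Structure of the paper.} Section~\ref{s2} contains applications. We prove
Theorem~\ref{T1} in Section~\ref{s3} and Theorem~\ref{T2} in Section~\ref{s4}. Both proofs
use three lemmas, which are stated at the start of Section~\ref{s3} and proved
independently in Section~\ref{s5}. Theorem~\ref{T3} is proved in Section~\ref{s6}.
Appendix~\ref{app} lists the facts on regular variation that we use.

\section{Applications}\label{s2}

For the Laplacian, we put $r_k^2=\omega(s_k)$ in \eqref{rec} and obtain the answer to the
question of V\'azquez and V\'eron.

\begin{corollary}
Let $N\ge3$, and let $h\not\equiv0$ be continuous and non-decreasing with $h(0)=0$. Every
non-negative solution of $\Delta u=h(u)$ in $B^*$ has a removable singularity if and only if,
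for every $r_0>0$, the sequence defined by
$$\log_2\frac{r_k}{r_{k+1}}=\frac1{(N-2)\sqrt{1+r_k^2\,2^{-k}h(2^k)}}$$
has a positive limit.
\end{corollary}

Integral conditions still give useful one-sided tests. For large $t$, let
$\Psi(t)=\int_t^\infty(\tau f(\tau))^{-1/p}\,d\tau$.

\begin{corollary}\label{Cint}
Assume $(\mathbf A)$ and $(\mathbf H)$.
\begin{enumerate}
\item[{\rm(a)}] If all singularities are removable, then $\Psi<\infty$ and
$b\,h(\Phi)\notin L^1(B_{1/2})$.
\item[{\rm(b)}] If $\Psi<\infty$ and $\int^\infty\omega(t)\,\Psi(t)^{-p}\,dt/t=\infty$, then
all singularities are removable.
\item[{\rm(c)}] Suppose that $f(\xi t)\ge C^{-1}\xi^{q_0}f(t)$ for some $q_0>p-1$, all
$\xi\ge1$ and all large $t$. Then all singularities are removable if and only if
$b\,h(\Phi)\notin L^1(B_{1/2})$.
\end{enumerate}
\end{corollary}

The proof is in Section~\ref{s4}. For $\Delta u=h(u)$, the integral in (b) is a multiple of
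$\int^\infty t^{-N/(N-2)}\Psi(t)^{-2}dt$. Kon'kov's test \cite{Ko}, as stated in
\cite[\S1]{KS26}, requires $h(r^{2-N}\zeta)\ge\varrho(r)g(\zeta)$ for $\zeta>1$, where $g$
satisfies the Keller--Osserman condition and $\int_0r^{N-1}\varrho(r)\,dr=\infty$. This gives
$t\Psi(t)^{-2}\ge\varrho(r)/C$ at $t=r^{2-N}$, so for this equation (b) contains his test.
For the Laplacian, the sufficiency in (c) already follows from his result.

\begin{corollary}[Uniqueness]
In the setting of Theorem~\ref{T1}{\rm(a)}, let $h(t)/t^{p-1}$ be non-decreasing, let
$\lambda\in(0,\infty]$, and let $g\in C^1(\partial B_1)$ be non-negative. There is at most
one solution $u\in C(\overline{B_1}\setminus\{0\})$ with $u=g$ on $\partial B_1$ and
$u/\Phi\to\lambda$ at $0$.
\end{corollary}

\begin{proof}
Two such solutions satisfy $u_1\sim u_2$ at $0$, by Theorem~\ref{T1}. For $\eps>0$, the
function $(1+\eps)u_2+\eps$ is a super-solution that exceeds $u_1$ near $\partial B^*$.
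Comparison and $\eps\to0$ give $u_1\le u_2$, and we conclude by symmetry.
\end{proof}

Together with the existence result \cite[Theorem~1.2(ii)]{CC}, this shows that
\cite[Theorem~1.2(iii)]{CC} holds without \eqref{extra}.

\begin{example}
Let $N=3$, $p=2$, $\A=1$, $b(x)=e^{-\sqrt{\ln(1/|x|)}}$ and $h(t)\sim t^3e^{-\sqrt{\ln t}}$.
Then $q=q_*$, and \eqref{extra} fails. Substitution into \eqref{profile} shows that every
solution with a strong singularity satisfies
$$u(x)\sim\frac{e^{1/4}}{\sqrt2}\,\frac{e^{\sqrt{\ln(1/|x|)}}}{|x|\,(\ln(1/|x|))^{1/4}} .$$
\end{example}

\section{Proof of Theorem~\ref{T1}: Classification of singularities}\label{s3}

We begin with notation and tools that need only $(\mathbf A)$ and $(\mathbf H)$. Set
$$a(s)=s^{-p}\omega(s),\qquad V(s,t)=\omega(s)\frac{f(t)}{t^{p-1}},\qquad
b_0=\A\,|\Phi'|^p\,a(\Phi).$$
By \eqref{omega}, we have $b\sim b_0$ at $0$, and
\begin{equation}\label{pot}
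\xi^{-2\beta}\le\omega(\xi s)/\omega(s)\le\xi^{-\beta/2}\qquad(\xi\ge1,\ s>0).
\end{equation}
In particular, $a(s)$ and $s\,a(s)$ are decreasing. Since
$|\partial B_1|r^{N-1}\A|\Phi'|^{p-1}=1$, a radial function $v=y(\Phi)$ satisfies
$\LL v=\A|\Phi'|^p(|y'|^{p-2}y')'$. Hence, for $c>0$, the equation $\LL v=c\,b_0f(v)$ becomes
\begin{equation}\tag{$E_c$}
(|y'|^{p-2}y')'=c\,a(s)f(y).
\end{equation}
We put $f=0$ on $(-\infty,0)$. Solutions of $(E_c)$ are convex, and two-point boundary
problems for $(E_c)$ can be solved by minimising a convex functional. A solution is
\emph{proper} if it is defined on some $[s_0,\infty)$ and $y,y'>0$ there.

We have $\int_{B_r}b_0\,g(\Phi)\,dx=\int_{\Phi(r)}^\infty a\,g\,ds$ for $g\ge0$. By
\eqref{pot}, it follows that
\begin{equation}\label{L1}
b\,h(\Phi)\in L^1(B_{1/2})\iff\int^\infty a(s)f(\lambda s)\,ds<\infty\ \text{ for one,
and then every, }\lambda>0.
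\end{equation}
Suppose that these conditions hold. Given $\lambda>0$, choose $s_\lambda>1$ with
$\int_{s_\lambda}^\infty a(s)f(2\lambda s)\,ds<(2\lambda)^{p-1}-\lambda^{p-1}$. Solving
$(E_1)$ with value $\lambda s_\lambda$ and slope $\lambda$ at $s_\lambda$, we obtain
\begin{equation}\label{wl}
\text{a proper solution $w_\lambda$ of $(E_1)$ on $[s_\lambda,\infty)$ with }
\lambda\le w_\lambda'\le2\lambda .
\end{equation}

We use the comparison principle in the following form. If $u\le v$ on the boundary of an
annulus and $\LL u\ge\LL v$ on $\{u>v\}$, then $u\le v$ in the annulus. To see this, test
with $(u-v)_+$.

\begin{lemma}[Spherical maxima]\label{LA}
Let $u$ be a solution and $Y(s)=\max\{u(x):\Phi(|x|)=s\}$. Then
$\lambda=\lim_{s\to\infty}Y(s)/s$ exists in $[0,\infty]$.
\begin{enumerate}
\item[{\rm(i)}] If $\lambda>0$, then for every large $s_1$ there is a proper solution
$y\le Y$ of $(E_{1/2})$ on $[s_1,\infty)$ with $y(s_1)=Y(s_1)$.
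\item[{\rm(ii)}] If $\lambda=0$, the singularity is removable. If $0<\lambda<\infty$, then
$u/\Phi\to\lambda$ and $-\LL u+b\,h(u)=\lambda^{p-1}\delta_0$ in $\mathcal D'(B_1)$.
\end{enumerate}
\end{lemma}

A \emph{$c$-barrier} is a positive, continuous, piecewise $C^1$ function $z$ on some
$[s_0,\infty)$ such that
\begin{equation}\label{bar}
\frac{sz'}z\ge\big(1+c\,V(s,z)\big)^{1/p},\quad\text{that is,}\quad
z'\ge\Big(\Big(\frac zs\Big)^p+c\,a(s)\,zf(z)\Big)^{1/p}.
\end{equation}

\begin{lemma}[Reduction to first order]\label{LB}\
\begin{enumerate}
\item[{\rm(i)}] If $y$ is a proper solution of $(E_c)$ on $[s_0,\infty)$, then
$(y-y(s_0))/2$ is a $2^{-p}c$-barrier on $[s_0+1,\infty)$.
\item[{\rm(ii)}] If a $c$-barrier exists for one $c>0$, then for every $c>0$ there are
$c$-barriers and proper solutions of $(E_c)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Existence]\label{LC}
If $y$ is a proper solution of $(E_1)$, there are $R>1$ and a solution $u$ of \eqref{eq}
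such that $y(\Phi/R)-C\le u\le y(R\Phi)+C$ near $0$.
\end{lemma}

\subsection{Proof of parts (a) and (b)}

Part (b) is a case of Corollary~\ref{Cint}(c), whose proof in Section~\ref{s4} uses only the
material above. We prove (a) in five steps. Assume $(\mathbf H_+)$ and put
$\nu=q_0-p+1>0$.

\step{Step 1.} \emph{A priori estimates.} Let $y$ solve $(E_c)$ on $[s,2s]$, with
$t:=y(s)>0$ and $y'(s)\ge0$. Multiplying by $y'$ and using $(\mathbf H_+)$, we get on $[s,2s]$
$$(y')^p\ge p'c\,a(2s)\int_t^yf\ge C^{-1}a(s)\,tf(t)\big((y/t)^{q_0+1}-1\big).$$
The integral $\int_1^\infty(\xi^{q_0+1}-1)^{-1/p}d\xi$ is finite. Separating variables
therefore gives $s\,(a(s)\,tf(t))^{1/p}\le Ct$, that is,
\begin{equation}\label{KO}
V(s,y(s))\le C,
\end{equation}
with $C$ independent of $s$ and $y$.

Now let $y$ be proper and $0<\xi<1$. By convexity, $y'(\xi s)\le y(s)/((1-\xi)s)$.
Integrating $(E_c)$ over $[\xi s,s]$, we find for large $s$ that
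\begin{equation}\label{grad}
\Big(\frac{sy'(s)}{y(s)}\Big)^{p-1}\le(1-\xi)^{1-p}
+C_\xi\max_{\xi s\le\tau\le s}V(\tau,y(\tau)).
\end{equation}
In particular, $sy'/y$ is bounded.

\step{Step 2.} \emph{The trichotomy.} By Lemma~\ref{LA}, it suffices to show that
$u/\Phi\to\infty$ when $\lambda=\infty$. Lemma~\ref{LA}(i) and \eqref{KO} give
$V(s,Y(s))\le C$ for large $s$. By $(\mathbf H_+)$, we have
$h(t)/(1+t)^{p-1}\le Cf(Y)/Y^{p-1}$ whenever $0\le t\le Y$ and $Y\ge1$. Thus $v=u+1$
satisfies $\LL v=Qv^{p-1}$ near $0$, with $0\le Q\le C\A(|x|)|x|^{-p}$. We rescale and apply
Serrin's Harnack inequality \cite{Se} along a chain of balls covering the sphere $|x|=r$.
Since $Y\to\infty$, there is a constant $K$ such that
\begin{equation}\label{harn}
\max_{|x|=r}u\le K\min_{|x|=r}u\quad\text{for all small } r .
\end{equation}
Hence $u/\Phi\to\infty$.

\step{Step 3.} \emph{If $y_i$ is a proper solution of $(E_{c_i})$, $i=1,2$, where
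$c_1\le c_2$, and if $y_2/s\to\infty$, then}
\begin{equation}\label{ratio}
\limsup_{s\to\infty}y_1/y_2\le\rho_0:=(c_2/c_1)^{1/\nu}.
\end{equation}
Put $\rho=y_1/y_2$ and $P_i=(y_i')^{p-1}$, so that $P_2\to\infty$. By $(\mathbf H_+)$,
\begin{equation}\label{PP}
P_1'\ge\rho^{p-1}(\rho/\rho_0)^\nu P_2'\quad\text{wherever }\rho\ge1 .
\end{equation}
Suppose that $\ell:=\limsup\rho>\rho_0$, and let $\rho_0<\rho_1<\ell$. The function
$d=y_1-\rho_1y_2$ is unbounded above, so $d>0$ and $d'>0$ at some point. By \eqref{PP},
$P_1-\rho_1^{p-1}P_2$ increases as long as $d>0$. Hence $d$ and $d'$ stay positive from that
point on. As $\rho_1$ is arbitrary, $\rho\to\ell$.

If $\ell<\infty$, then l'H\^opital's rule, applied twice, gives
$$\ell^{p-1}\ge\liminf P_1/P_2\ge\liminf P_1'/P_2'\ge\ell^{p-1}(\ell/\rho_0)^\nu,$$
which is impossible. Let $\ell=\infty$. For large $s$, we have $sy_1'\le Cy_1$ by Step~1 and
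$y_2\le2sy_2'$ by convexity. Thus $P_1/P_2\le C\rho^{p-1}$. With $\alpha=q_0/(p-1)>1$,
inequality \eqref{PP} yields $P_2^{-\alpha}P_2'\le CP_1^{-\alpha}P_1'$. Integrating over
$(s,\infty)$ gives $P_1\le CP_2$. Then $\rho$ is bounded, a contradiction.

\step{Step 4.} \emph{All strong singularities are equivalent.} In this step we use only
\eqref{harn} and the facts that $u/\Phi\to\infty$ and $\LL u\sim b_0f(u)$ at $0$. Enlarge $K$
so that $K^\nu\ge3$. Fix $\eps\in(0,1/2)$, and choose $s_0$ so that \eqref{harn} and
$$(1-\eps)\,b_0f(u)\le\LL u\le(1+\eps)\,b_0f(u)$$
hold on $\{\Phi\ge s_0\}$. On this set, $(\mathbf H_+)$ gives
$\LL(Ku)\le(1-\eps)b_0f(Ku)$ and $\LL(u/K)\ge(1+\eps)b_0f(u/K)$.

Let $y_n^\pm$ solve $(E_{1\mp\eps})$ on $[s_0,n]$. As boundary values, we take the maxima of
$u$ on the corresponding spheres for $y_n^+$, and the minima for $y_n^-$. By comparison,
$u/K\le y_n^-(\Phi)\le u\le y_n^+(\Phi)\le Ku$. The $y_n^\pm$ are convex and locally bounded,
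so a subsequence converges in $C^1_{\rm loc}(s_0,\infty)$. We obtain proper solutions
$y^\pm$ of $(E_{1\mp\eps})$ such that
\begin{equation}\label{sand}
y^-(\Phi)\le u\le y^+(\Phi)\ \text{ near }0,\qquad y^\pm(s)/s\to\infty .
\end{equation}
If $\tilde u$ is a second function with the same properties, then \eqref{ratio} and
\eqref{sand} give $\limsup_{x\to0}u/\tilde u\le((1+\eps)/(1-\eps))^{1/\nu}$. Letting
$\eps\to0$ and exchanging $u$ and $\tilde u$, we get $u\sim\tilde u$.

\step{Step 5.} \emph{Both types occur.} Lemma~\ref{LC} applied to $w_1$ from \eqref{wl},
together with Lemma~\ref{LA}, gives a weak singularity. Next, let $y_n\ge0$ solve $(E_1)$ on
$[1,n]$ with $y_n(1)=1$ and $y_n(n)=n^2$. At a point $s\le n/2$, either $y_n(s)\le1$, or
$y_n'(s)>0$ and \eqref{KO} applies. So a subsequence converges to a solution $y$ on
$(1,\infty)$. For each $\lambda$ and all large $n$, comparison gives
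$y_n\ge w_\lambda-w_\lambda(s_\lambda)$ on $[s_\lambda,n]$. Hence $y/s\to\infty$, and
Lemma~\ref{LC} gives a strong singularity. \qed

\subsection{Proof of part (c)}

We may take $f\in C^1(0,\infty)$ with $tf'(t)/f(t)\to q$. Define
$$J(s,\lambda)=\lambda^{1-p}\int_s^\infty a(\tau)f(\lambda\tau)\,d\tau,\quad\text{so that}
\quad J(s,\xi\lambda)\ge\xi^\nu J(s,\lambda)\ \text{ for }\xi\ge1 .$$
As $r\to0$, the integral in \eqref{profile} is $(1+o(1))\Lambda^{p-1}J(\Phi(r),\Lambda)$,
uniformly in $\Lambda\ge1$. Since $J(s,1)\to0$, a root exists for small $r$. By the growth of
$J$ in $\lambda$, it suffices to prove that
\begin{equation}\label{goal}
J(\Phi,u/\Phi)\to\kappa\quad\text{as } x\to0 .
\end{equation}

\step{Case 1:} $q<q_*$. Let $\mu=\beta/(q-p+1)>1$. By Appendix~\ref{app}, there is a smooth
function $y_0$ such that, as $s\to\infty$,
$$V(s,y_0(s))\to(p-1)\mu^{p-1}(\mu-1),\qquad sy_0'/y_0\to\mu,\qquad
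s^2y_0''/y_0\to\mu(\mu-1).$$
Then $((y_0')^{p-1})'\sim a\,f(y_0)$ and $y_0/s\to\infty$, so $u\sim y_0(\Phi)$ by Step~4. By
\eqref{kar}, we have $J(s,\lambda)\sim V(s,\lambda s)/(q_*-q)$ uniformly in $\lambda\ge1$.
Since $\mu-1=(q_*-q)/(q-p+1)$, we obtain \eqref{goal}.

\step{Case 2:} $q=q_*$. Let $y$ be a proper solution of $(E_c)$ with $y/s\to\infty$. By
Step~1, the functions $v(s)=V(s,y(s))$ and $\psi=sy'/y$ are bounded. Lemma~\ref{LB}(i) and
the regular variation of $f$ give $\psi\ge(1+v/C)^{1/p}-o(1)$. As $q-p+1=\beta$, it follows
that
$$sv'/v=\beta(\psi-1)+o(1)\ge\beta\big((1+v/C)^{1/p}-1\big)-o(1).$$
Fix $\eta>0$. If $v\ge\eta$ at a sufficiently large point, then $sv'/v$ stays above a
positive constant from there on, and $v$ is unbounded. Hence $v\to0$. Letting $\xi\to0$ in
\eqref{grad}, we get $\psi\to1$.

Put $P=(y')^{p-1}$ and $\lambda(s)=y(s)/s$. Then $P\sim\lambda^{p-1}\to\infty$. Also,
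$\lambda$ is eventually increasing, because $sy'-y$ is non-decreasing and $\lambda$ is
unbounded. Fix $\eta\in(0,\beta)$. For large $s$ and all $\tau\ge s$, the quotient
$f(\lambda(s)\tau)/f(y(\tau))$ lies between the two numbers
$$\big(\lambda(s)/\lambda(\tau)\big)^{q\pm\eta}
=(1+o(1))\big(P(s)/P(\tau)\big)^{\frac{q\pm\eta}{p-1}},$$
where $o(1)$ is uniform in $\tau\geq s$. By $(E_c)$,
$$c\int_s^\infty a(\tau)f(\lambda(s)\tau)\,d\tau
=\int_s^\infty\frac{f(\lambda(s)\tau)}{f(y(\tau))}\,dP(\tau),$$
and this lies between the two numbers $(1+o(1))\,P(s)\,(p-1)/(\beta\pm\eta)$. Letting
$\eta\to0$, we get $J(s,y(s)/s)\to\kappa/c$. We apply this to $y^\pm$ in \eqref{sand}, use
the monotonicity of $J$ in $\lambda$, and let $\eps\to0$. This proves \eqref{goal}. \qed

\section{Proof of Theorem~\ref{T2}: Removability of singularities}\label{s4}

We assume only $(\mathbf A)$ and $(\mathbf H)$. If some solution has a non-removable
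singularity, then Lemmas~\ref{LA} and~\ref{LB}(i) give a barrier. Conversely, if a barrier
exists, then Lemmas~\ref{LB}(ii) and~\ref{LC} give a solution that is unbounded at $0$. Since
$s_k=2^{\theta_0+\dots+\theta_{k-1}}s_0$, it remains to show that a barrier exists if and only
if $(s_k)$ is unbounded for some $s_0$. Note that $\theta_k=(1+V(s_k,2^k))^{-1/p}$, so
$s_{k+1}$ is an increasing function of $s_k$.

Suppose that $s_k\to\infty$. Define $z(s)=2^{k-1}(s/s_k)^{1/\theta_k}$ on $[s_k,s_{k+1}]$.
Then $z$ is continuous, and on this interval we have $2^{k-1}\le z\le2^k$ and
$V(s,z)\le2^{p-1}V(s_k,2^k)$. As $sz'/z=1/\theta_k$, the function $z$ is a $2^{1-p}$-barrier.

Conversely, suppose that a barrier exists. By Lemma~\ref{LB}(ii), there is an $M$-barrier $z$
with $M=2^{2\beta+p-1}$. For $k\ge k_0$, define $\sigma_k$ by $z(\sigma_k)=2^k$. Then
$\sigma_k\to\infty$, and $\sigma_{k+1}\le2\sigma_k$ because $sz'/z\ge1$. By \eqref{pot}, we
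have $MV(s,z(s))\ge V(\sigma_k,2^k)$ on $[\sigma_k,\sigma_{k+1}]$. Integrating \eqref{bar}
over this interval gives
$$\log_2(\sigma_{k+1}/\sigma_k)\le\big(1+V(\sigma_k,2^k)\big)^{-1/p}.$$
Take $s_0=\sigma_{k_0}$. Then $s_{k_0}\ge\sigma_{k_0}$, and by induction $s_k\ge\sigma_k$ for
all $k\ge k_0$. \qed

\begin{proof}[Proof of Corollary~\ref{Cint}]
(a) Put $\gamma_k=2^{-k(p-1)}f(2^k)$. Since
$\theta_k\ge(1+\omega(s_0)\gamma_k)^{-1/p}$, condition \eqref{crit} forces
$\gamma_k\to\infty$ and $\sum^\infty\gamma_k^{-1/p}<\infty$. As
$\int_{2^k}^{2^{k+1}}(\tau f(\tau))^{-1/p}d\tau\le\gamma_k^{-1/p}$, we get $\Psi<\infty$. If
$b\,h(\Phi)\in L^1(B_{1/2})$, then \eqref{wl} and Lemma~\ref{LC} give an unbounded solution.

(b) Suppose that some singularity is not removable, so that there is a $1$-barrier $z$. For
large $s$, put $U=\omega(s)\Psi(z/2)^{-p}$. Since $z'\ge(a\,zf(z))^{1/p}$, we have
$$\Psi(z/2)\ge\Psi(z)\ge\int_s^{2s}a^{1/p}\ge C^{-1}\omega(s)^{1/p},$$
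so $U\le C$. Also, $\Psi(z/2)\ge\frac12(z^{p-1}/f(z))^{1/p}$, so $U\le2^pV(s,z)$. The
function $n=z/s$ is non-decreasing, and hence bounded below by some $n_0>0$. We regard it as
a function of $z$. By \eqref{bar} and \eqref{pot},
$$\frac{d\ln n}{d\ln z}\ge1-(1+V)^{-1/p}\ge C^{-1}U
\ge C^{-1}n^{\beta/2}\,\omega(z/2)\,\Psi(z/2)^{-p}.$$
Therefore $\int^\infty\omega(t)\Psi(t)^{-p}dt/t\le C\int_{n_0}^\infty n^{-1-\beta/2}dn<\infty$,
contrary to the hypothesis.

(c) The hypothesis gives $\Psi(t)^p\le Ct^{p-1}/f(t)$. Thus
$\omega(t)\Psi(t)^{-p}/t\ge a(t)f(t)/C$, and the claim follows from (a), (b) and \eqref{L1}.
\end{proof}

\section{Basic tools}\label{s5}

Here we prove Lemmas~\ref{LA}--\ref{LC} under $(\mathbf A)$ and $(\mathbf H)$. We fix $T>0$
such that $0<f/2\le h\le2f$ on $[T,\infty)$. There is then a constant $C_0$ with
\begin{equation}\label{hf}
h(t)\le C_0f(t')\quad\text{whenever } 0\le t\le t'\text{ and } t'\ge T .
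\end{equation}

\begin{proof}[Proof of Lemma~\ref{LA}]
Since $\LL u\ge0$, comparison with affine functions of $\Phi$ shows that $Y$ is convex. As
$Y\ge0$, the limit $\lambda$ exists in $[0,\infty]$. If $\lambda=0$, then $Y$ is
non-increasing and has a finite limit $\ell$.

(i) Take $s_1$ so large that the right derivative $Y'(s_1+)$ is positive and
$b(x)h(t)\ge\frac12b_0(x)f(t)$ for $\Phi\ge s_1$ and $t\ge Y(s_1)$. Let $y$ be a maximally
extended solution of $(E_{1/2})$ with $y(s_1)=Y(s_1)$ and $0<y'(s_1)<Y'(s_1+)$. Then $y<Y$
just to the right of $s_1$. If $y(s_2)=Y(s_2)$ for some $s_2>s_1$, comparison on
$\{s_1<\Phi<s_2\}$ gives $Y\le y$ on $[s_1,s_2]$, a contradiction. Hence $y<Y$ as long as $y$
exists, and $y$ is proper.

(ii) Suppose first that $0<\lambda<\infty$. The solution $y$ in (i) is convex and $y\le Y$,
so $y'$ is bounded. Thus $\int^\infty af(y)<\infty$. As $y$ grows at least linearly, the
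conditions in \eqref{L1} hold. By \eqref{hf}, $b\,h(u)\in L^1(B_{1/2})$. This is also true
when $\lambda=0$, because $u$ is bounded and $\sigma>-N$.

Let $g=1$ if $\lambda=0$ and $g=\Phi$ if $\lambda>0$. The functions $u_r(\xi)=u(r\xi)/g(r)$
are locally bounded in $\RR^N\setminus\{0\}$, uniformly as $r\to0$, and
$${\rm div}\Big(\frac{\A(r|\xi|)}{\A(r)}|\nabla u_r|^{p-2}\nabla u_r\Big)
=\frac{r^p\,b(r\xi)\,h(u(r\xi))}{\A(r)\,g(r)^{p-1}} .$$
The coefficient on the left tends to $|\xi|^\vartheta$ in $C^1_{\rm loc}$. Put $s=\Phi(r)$. On
compact sets, the right-hand side is $O(\omega(s))$ if $\lambda=0$. If $\lambda>0$, it is
$$O\big(s\,a(s)f(Cs)\big)=O\Big(\int_s^{2s}a(\tau)f(C\tau)\,d\tau\Big).$$
In both cases it tends to $0$.

By the interior $C^{1,\alpha}$ estimates of \cite{To}, every sequence $r\to0$ has a
subsequence along which $u_r\to U$ in $C^1_{\rm loc}(\RR^N\setminus\{0\})$, where
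${\rm div}(|\xi|^\vartheta|\nabla U|^{p-2}\nabla U)=0$. Let $U_0=\ell$ if $\lambda=0$ and
$U_0=\lambda|\xi|^{-m}$ otherwise. Then $U_0$ solves the same equation and $U\le U_0$, with
equality somewhere on each sphere about $0$. If $\lambda=0$, the strong maximum principle
gives $U=U_0$. If $\lambda>0$, then $\nabla U=\nabla U_0\ne0$ at any contact point. Near such
a point, $U_0-U\ge0$ solves a linear uniformly elliptic equation in divergence form, so it
vanishes there. The contact set is thus open and closed, and again $U=U_0$.

Consequently, $u\to\ell$ if $\lambda=0$, and $u/\Phi\to\lambda$ if $\lambda>0$. In both cases
$\nabla u=\lambda\nabla\Phi+o(|\nabla\Phi|)$. Recall that
$\A|\nabla\Phi|^{p-1}=|x|^{1-N}/|\partial B_1|$. Hence $\A|\nabla u|^{p-1}$ is integrable near
$0$. Integrating by parts on $B_1\setminus B_r$ and letting $r\to0$, we obtain
$-\LL u+b\,h(u)=\lambda^{p-1}\delta_0$ in $\mathcal D'(B_1)$.
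\end{proof}

\begin{proof}[Proof of Lemma~\ref{LB}]
(i) Put $w=y-y(s_0)$ and $W=(w')^p-(w/s)^p$. By convexity, $w'\ge w/s$, and
$$\big((w/s)^p\big)'=\frac ps\,(w/s)^{p-1}(w'-w/s)\le W/s .$$
Moreover, $((w')^p)'\ge p'c\,af(w)w'$. Hence $(sW)'\ge p'c\,s\,a(s)f(w)w'$. Since $s\,a(s)$ is
decreasing and $W(s_0)>0$, integration gives
$$W\ge p'c\,a(s)\int_0^wf\ge c\,a(s)\,\frac w2\,f\Big(\frac w2\Big).$$
This is \eqref{bar} for $z=w/2$, with the constant $2^{-p}c$.

(ii) If $z$ is a $c$-barrier and $R\ge1$, then $z(s/R)$ is a $cR^{\beta/2}$-barrier by
\eqref{pot}. So barriers exist for all constants. Now fix $c>0$, and let $z$ be an
$M$-barrier on $[s_0,\infty)$, with $M$ large to be chosen. We may assume that $f(z)>0$. The
function $X=(z/s)^{p-1}$ is increasing.

\medskip
{\sc Claim.} \emph{There is $c_0=c_0(p,\beta)>0$ such that}
\begin{equation}\label{claim}
c_0M\int_{s_0}^sa(\tau)f(z(\tau))\,d\tau\le X(2s)\quad\text{for all } s\ge s_0 .
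\end{equation}
Fix $s\geq s_0$ and put $D=2^{1-p-2\beta}Ms\,a(s)f(z(s))$. For $\tau\in[s,2s]$, we have
$MV(\tau,z)=M\tau a(\tau)f(z)/X\ge D/X$. By \eqref{bar}, the function $\xi=X/D$ satisfies
$$\tau\xi'\ge(p-1)\,\xi\big((1+1/\xi)^{1/p}-1\big)\ge C^{-1}\min\{1,\xi^{1/p'}\}
\quad\text{on }[s,2s].$$
Separating variables, we find that $d=\xi(2s)-\xi(s)$ satisfies $\ln2\le C(d+d^{1/p})$, with
$C=C(p)$. So $d$ is bounded below, which means that
$$X(2s)-X(s)\ge c_0M\,s\,a(s)f(z(s)).$$
Dividing by $s$ and integrating, we bound the left-hand side of \eqref{claim} by
$\int_s^{2s}X(\tau)\,d\tau/\tau\le X(2s)$. This proves the claim.

\medskip
Choose $M>\max\{2c/c_0,\ 2^{p+2\beta}p'c\}$. Let $y$ be a maximally extended solution of
$(E_c)$ with $y(s_0)=z(s_0)/2$ and $y'(s_0)=(X(s_0)/2)^{1/(p-1)}$. Suppose that there is a
first point $s_1$ where $y=z$, and put $s_2=\max\{s_0,s_1/2\}$. By \eqref{claim},
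$$y'(s_2)^{p-1}\le\tfrac12X(s_0)+c\int_{s_0}^{s_2}af(z)\le X(s_1).$$
We multiply $(E_c)$ by $y'$ and integrate over $[s_2,s_1]$. With $z_1=z(s_1)$, this gives
$$y'(s_1)^p\le y'(s_2)^p+p'c\,a(s_2)\int_0^{z_1}f
\le\Big(\frac{z_1}{s_1}\Big)^p+2^{p+2\beta}p'c\,a(s_1)\,z_1f(z_1)<z'(s_1-)^p .$$
This is impossible at a first contact point. Hence $y<z$ as long as $y$ exists, and $y$ is
proper.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LC}]
Choose $R$ with $R^{\beta/2}\ge\max\{4,2C_0\}$, and put $y_1(s)=y(s/R)$ and $y_2(s)=y(Rs)$.
By \eqref{pot},
$$((y_1')^{p-1})'\ge2C_0\,af(y_1),\qquad((y_2')^{p-1})'\le\tfrac14\,af(y_2).$$
Take $s_1$ so large that $y_1(s_1)\ge T$ and $b_0/2\le b\le2b_0$ on $\{\Phi\ge s_1\}$. Let
$\underline u=y_1(\Phi)-y_1(s_1)$ on $\{\Phi\ge s_1\}$ and $\underline u=0$ elsewhere.
Continue $y_2$ to $[0,s_1]$ by its tangent line at $s_1$, and let
$\overline u=y_2(\Phi)+s_1y_2'(s_1)$. Then $0\le\underline u\le\overline u$. By \eqref{hf} and
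the choice of $T$, these functions are a weak sub-solution and a weak super-solution of
\eqref{eq} in $B^*$. The method of sub- and super-solutions gives a solution between them on
each annulus $\{1/n<|x|<1\}$. By the interior estimates of \cite{To}, a subsequence converges
in $C^1_{\rm loc}(B^*)$ to the required solution.
\end{proof}

\section{Proof of Theorem~\ref{T3}: Failure of integral tests}\label{s6}

\subsection{Proof of part (a)}

Here $\beta=2/(N-2)$, $f=h$, and $\omega$ is a multiple of $s^{-\beta}$. Since
$\sum_{i\le j}T_i^\beta\le CT_j^\beta$, we have
\begin{equation}\label{hb}
t^q\le h(t)\le t^q+CT_j^\beta\,t\quad\text{for } T_j\le t\le T_{j+1}.
\end{equation}
This gives the stated bounds and the second condition in \eqref{two}. The first condition
holds because $\int_{T_j}^\infty T_j^\beta(t-T_j)\,t^{-2-\beta}dt=1/(\beta(1+\beta))$ for every
$j$.

\step{Step 1.} \emph{A barrier exists.} Put $\eta=1+\beta-q\in(0,\beta)$, and fix
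$0<\eps<\min\{1,\eta\}/\beta$. For a large index $j_0$, let $z$ be the maximally extended
solution of
$$sz'/z=\big(1+s^{-\beta}h(z)/z\big)^{1/2},\qquad z(T_{j_0})=T_{j_0} .$$
The function $n=z/s$ is increasing and $n\ge1$. So $z$ takes each value $T_j$, $j\ge j_0$, at
some point $\sigma_j$. We show by induction that
\begin{equation}\label{ind}
n(\sigma_j)\le(\ln T_j)^{1/\beta}.
\end{equation}
This is clear for $j=j_0$. Assume it for $j$. On $[\sigma_j,\sigma_{j+1}]$, \eqref{hb} gives
$$sn'/n\le s^{-\eta}n^{q-1}+C\,(T_j/s)^{\beta/2}.$$
We have $\sigma_j=T_j/n(\sigma_j)\ge T_j^{1-\eps}$ if $j_0$ is large. As long as
$n\le T_j^\eps$ on this interval, integration yields
$$\ln n\le\ln n(\sigma_j)+\eta^{-1}T_j^{\eps\beta-\eta}+C\,n(\sigma_j)^{\beta/2}
\le\beta^{-1}\ln\ln T_j+\eta^{-1}+C(\ln T_j)^{1/2}<\eps\ln T_j,$$
again for $j_0$ large. Therefore $n\le T_j^\eps$ on the whole interval. As
$T_j^\eps\le(\ln T_{j+1})^{1/\beta}$, we get \eqref{ind} for $j+1$. It follows that
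$\sigma_j\to\infty$, so $z$ is a barrier.

\step{Step 2.} \emph{A continuum of solutions.} The radial solutions $u=y(\Phi)$ of
$\Delta u=h(u)$ satisfy $y''=\hat a(s)h(y)$, where $\hat a(\Phi)=|\Phi'|^{-2}$. The function
$\hat a$ is continuous on $[0,\infty)$, and $\hat a\sim a$ at $\infty$. By Lemma~\ref{LB}(ii),
$(E_2)$ has a proper solution $\bar y$ on some $[s_0,\infty)$ where $\hat a\le2a$.

Let $y_t$ solve $y''=\hat a\,h(y)$ with $y_t(0)=0$ and $y_t'(0)=t>0$. For all small $t$, we
have $y_t(s_0)<\bar y(s_0)$ and $y_t'(s_0)<\bar y'(s_0)$. These inequalities persist, so $y_t$
exists on $[0,\infty)$. Since $y_t\ge ts$, the first condition in \eqref{two} gives
$y_t'\to\infty$. Thus $y_t(\Phi)$ has a strong singularity and vanishes on $\partial B_1$.

Finally, let $t>\tau$ be two such slopes, so that $y_t>y_\tau$ on $(0,\infty)$. As $h(y)/y$ is
increasing, the Wronskian $y_t'y_\tau-y_ty_\tau'$ increases from $0$. Hence
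$y_t/y_\tau\ge t/\tau>1$. \qed

\subsection{Proof of part (b)}

We take $f=h$, and denote by $s_k^j$ and $\theta_k^j$ the sequences \eqref{rec} with
$s_0=2^j$, $j\in\mathbb N$. Since $\omega$ is decreasing, induction on $k$ gives
\begin{equation}\label{gap}
s_k^j\ge2^{j-i}s_k^i\quad\text{for } j\ge i .
\end{equation}
By Theorem~\ref{T2} and the monotonicity of $s_k$ in $s_0$, we have
$\mathcal R=\bigcap_j\bigcup_{M\in\mathbb N}\bigcap_k\{h:s_k^j\le M\}$. This is an
$F_{\sigma\delta}$ set.

The set of sequences $\mathbf n=(n_l)\in\mathbb N^{\mathbb N}$ with $n_l\to\infty$ is
$\boldsymbol\Pi^0_3$-complete, and hence not a $G_{\delta\sigma}$ set
\cite[\S23.A]{Kec}. We construct a continuous map $\mathbf n\mapsto h_{\mathbf n}\in\mathcal H$
such that $h_{\mathbf n}\in\mathcal R$ if and only if $n_l\to\infty$. It will follow that
$\mathcal R$ is not a $G_{\delta\sigma}$ set.

\step{Step 1.} \emph{Construction.} We define a positive non-decreasing sequence
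$(\gamma_k)_{k\ge0}$ and set $h_{\mathbf n}(t)=t^{p-1}\gamma(t)$. Here $\gamma(2^k)=\gamma_k$,
and $\gamma$ is affine between these points and constant on $[0,1]$. Thus
$\theta_k^j=(1+\gamma_k\omega(s_k^j))^{-1/p}$.

We proceed in stages $l=1,2,\dots$, starting from $k_1=0$ and $\gamma_{-1}=0$. At stage $l$,
put $j=n_l$ and
$$\gamma_k=\max\{\gamma_{k_l-1},\,1/\omega(s^j_{k_l})\}\quad\text{for } k_l\le k<k_{l+1},$$
where $k_{l+1}$ is the first $k$ with $s_k^j\ge2s_{k_l}^j$. This index exists because
$\theta_k^j$ increases with $k$ while $\gamma_k$ is constant. The restriction of
$h_{\mathbf n}$ to $[0,2^{l-1}]$ depends only on $n_1,\dots,n_l$, so the map is continuous.

During stage $l$, we have $\gamma_k\omega(s_k^j)\ge2^{-2\beta}$ by \eqref{pot}. Using
\eqref{pot} again, we obtain, with $C_1=C_1(p,\beta)$,
\begin{equation}\label{stage}
\sum_{k_l\le k<k_{l+1}}\theta_k^j\le2,\qquad
\theta_k^i\le\big(\gamma_k\omega(s_k^i)\big)^{-1/p}
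\le C_1\big(s_k^i/s_k^j\big)^{\frac\beta{2p}}\,\theta_k^j\quad\text{for } i<j .
\end{equation}

\step{Step 2.} \emph{Verification.} If $n_l\not\to\infty$, some $j$ occurs infinitely often in
$\mathbf n$. Then $s_k^j$ doubles infinitely often, so $h_{\mathbf n}\notin\mathcal R$.

Suppose that $n_l\to\infty$, and fix $i$. Choose $L\geq1$ so large that
$$2C_1\sum_{d\ge L}\sum_{e\ge1}2^{-(d+e-2)\beta/(2p)}\le1 .$$
Choose $l_0$ with $n_l\ge i+L$ for all $l\ge l_0$, and put $S=s^i_{k_{l_0}}$. Among the stages
$l\ge l_0$, consider the $e$-th one with $n_l=i+d$. By \eqref{gap} and the doubling at the
earlier such stages, $s_k^{i+d}\ge2^{d+e-1}S$ throughout this stage. Therefore, if
$s_k^i\le2S$ for $k_{l_0}\le k\le K$, then \eqref{stage} and the choice of $L$ give
$\sum_{k=k_{l_0}}^K\theta_k^i\le1$, so that $s_{K+1}^i\le2S$. By induction, $(s_k^i)_k$ is
bounded. As $i$ is arbitrary, $h_{\mathbf n}\in\mathcal R$.

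Finally, an integral test defines the $F_\sigma$ set $\bigcup_{M\in\mathbb N}\{I\le M\}$. A
finite Boolean combination of $F_\sigma$ sets is a finite union of sets of the form
$F_\sigma\cap G_\delta$. In a metrisable space, such a union is a $G_{\delta\sigma}$ set, so it
cannot equal $\mathcal R$. \qed

\appendix
\section{Regular variation theory}\label{app}

A positive measurable function $g$ is \emph{regularly varying} at $\infty$ with index $\alpha$
if $g(\xi t)/g(t)\to\xi^\alpha$ as $t\to\infty$ for every $\xi>0$. It is \emph{slowly varying}
if $\alpha=0$. The definitions at $0$ are the same, with $t\to0^+$. We use the following facts
from \cite[\S\S1.5, 1.8]{BGT}.
\begin{enumerate}
\item The inverse of a continuous increasing function of index $\alpha>0$ has index
$1/\alpha$. If $g_1$ and $g_2$ have indices $\alpha_1$ and $\alpha_2$, and $g_2\to\infty$, then
$g_1\circ g_2$ has index $\alpha_1\alpha_2$.
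\item Every function of index $\alpha$ is asymptotically equivalent to a smooth function $g$
with $tg'/g\to\alpha$ and $t^2g''/g\to\alpha(\alpha-1)$. After a change on a bounded interval,
$tg'/g$ stays in any prescribed neighbourhood of $\alpha$ on all of $(0,\infty)$.
\item If $|tg'/g-\alpha|\le\eta$ on $[s,\infty)$, then $g(t)/g(s)$ lies between the numbers
$(t/s)^{\alpha\pm\eta}$ for $t\ge s$. If also $\alpha+\eta<-1$, then
\begin{equation}\label{kar}
\frac{s\,g(s)}{-1-\alpha+\eta}\le\int_s^\infty g(t)\,dt\le\frac{s\,g(s)}{-1-\alpha-\eta}.
\end{equation}
\end{enumerate}
The first two facts provide $\omega$ in \eqref{omega}, and the function $f$ when $h$ is
regularly varying. They also provide $y_0$ in Section~\ref{s3}: evaluate the inverse of
$f(t)/t^{p-1}$ at $(p-1)\mu^{p-1}(\mu-1)/\omega(s)$, and take a smooth equivalent.

\end{document}
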